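\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\def \Q {\mathbb{Q}}
\def \P {\mathbb{P}}
\def \C {\mathbb{C}}
\def \D {\mathcal{D}}
\def \CB {\mathrm{CB}}
\def \Sing {\mathrm{Sing}}
\def \ge {\geqslant}
\def \le {\leqslant}

\title{Quartic threefolds with at most twelve nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shramov's theorem: a quartic threefold with at
most $12$ nodes and without planes fails to be $\Q$-factorial precisely
when it has $12$ nodes and contains a quadric surface. Linear algebra
places the nodes responsible for the failure on a complete intersection,
and the surface is then read off from the equation of the quartic.
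\end{abstract}

\maketitle

\section{Introduction}

A normal variety is \emph{$\Q$-factorial} if each Weil divisor on it has
a nonzero multiple that is Cartier. A threefold is \emph{nodal} if all
its singular points are ordinary double points, or \emph{nodes}. By a
theorem of M.\,Mella (see~\cite{Mella}), a $\Q$-factorial nodal quartic
in $\P^4$ is birationally rigid, while other nodal quartics may even be
rational. So it is useful to know how many nodes a quartic needs in order
to lose $\Q$-factoriality.

I.\,Cheltsov (see~\cite{Cheltsov}) showed that it needs $9$ nodes, and
that with exactly $9$ it has to contain a plane. The next step was made
by C.\,Shramov.

\begin{theorem}[see~\cite{Shramov}]\label{theorem:main}
Let $X\subset\P^4$ be a nodal quartic threefold with $s\le 12$ singular
points, and suppose that no plane lies on $X$. If $s\le 11$, then $X$ is
$\Q$-factorial. If $s=12$, then $X$ is $\Q$-factorial if and only if no
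quadric surface lies on $X$.
\end{theorem}

This is the case $d=4$ of a conjecture of C.\,Ciliberto and
V.\,Di~Gennaro on nodal hypersurfaces of degree $d$ in $\P^4$
(see~\cite{CdG}; see also~\cite{Kloosterman} for $d\ge 7$
and~\cite{Kvitko} for $d=6$). Quartics with $13$ nodes are treated
in~\cite{Hong}.

Our purpose is to simplify the proof of Theorem~\ref{theorem:main}. As
in~\cite{Shramov}, we start from the standard criterion that $X$ is
$\Q$-factorial when its nodes impose independent conditions on cubics.
In~\cite{Shramov} the independence is checked configuration by
configuration. This requires the Eisenbud--Koh theorem, Bese's theorem on
blow-ups of ruled surfaces, bounds for the number of nodes on planes and
twisted cubics, and separate arguments for nodes on a smooth quadric, on
a cone, on a pair of planes and on no quadric at all.

None of this is needed below. We take one linear relation between the
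conditions and look at its support. A dimension count puts the support in
a plane or in a quartic curve cut out by two quadrics in a hyperplane
(Lemma~\ref{lemma:plane-or-curve}). Adding partial derivatives of the
quartic, we get four equations of degrees $(1,1,3,3)$ or $(1,2,2,3)$. In
both cases the degrees add up to $8$, and Macaulay's duality theorem
forces the equations to generate the ideal of the support. The equation
of $X$ lies in the square of this ideal, which exhibits a plane or a
quadric on $X$.

The last two steps follow R.\,Kloosterman, who uses Gorenstein duality
and the square of a complete intersection ideal to find a plane on a
non-factorial hypersurface with $(d-1)^2$ nodes
(see~\cite[proof of Theorem~4.1]{Kloosterman}). He locates the nodes by
means of the Macaulay and Gotzmann bounds on the growth of Hilbert
functions; here Lemma~\ref{lemma:plane-or-curve} does that job. The
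device of discarding the points on a maximal linear section, used in that
lemma, appears in the work of J.\,Levinson and B.\,Ullery
(see~\cite[\S5]{LevinsonUllery}).

Section~\ref{section:auxiliary} deals with finite sets of points.
Theorem~\ref{theorem:main} is deduced in
section~\ref{section:factoriality}, and section~\ref{section:remarks}
records what else the argument gives. We work over $\C$.

\section{Auxiliary statements about points in $\P^4$}
\label{section:auxiliary}

Let $R=\C[x_0,\ldots,x_4]$, and let $R_k$ be the space of forms of degree
$k$. For a finite set $\Gamma\subset\P^4$ denote by $I_\Gamma\subset R$
its homogeneous ideal, and put $h_\Gamma(k)=\dim (R/I_\Gamma)_k$. We fix
a coordinate vector for each point, so that forms can be evaluated at
points. Then $h_\Gamma(k)$ is the rank of the evaluation map
$R_k\to\C^\Gamma$. In particular, the linear span of $\Gamma$ has
dimension $h_\Gamma(1)-1$. The set $\Gamma$ \emph{imposes independent
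conditions} on forms of degree $k$ if $h_\Gamma(k)=|\Gamma|$. This always
holds for $k\ge|\Gamma|-1$, since a product of $k$ linear forms then
separates any point from the others.

We say that $\Gamma$ has the \emph{Cayley--Bacharach property} $\CB(d)$
if it is nonempty and there are \emph{nonzero} numbers $c_p$,
$p\in\Gamma$, such that
$$
\sum_{p\in\Gamma}c_p\,G(p)=0\quad\text{for all } G\in R_d.
$$
Such a set has $h_\Gamma(d)<|\Gamma|$. Conversely, a set that fails to
impose independent conditions on forms of degree $d$ contains a $\CB(d)$
subset, namely the support of any nontrivial relation. The following
properties are well known (cf.~\cite[\S2]{LevinsonUllery}
and~\cite{GKR}).

\begin{lemma}\label{lemma:CB}
Let $\Gamma$ be a $\CB(d)$ set, $d\ge 1$. Then

(i) $|\Gamma|\ge d+2$;

(ii) if a hyperplane $H$ does not contain $\Gamma$, then
$\Gamma\setminus H$ is $\CB(d-1)$;

(iii) $h_\Gamma(1)+h_\Gamma(d-1)\le|\Gamma|$.
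\end{lemma}
\begin{proof}
Assertion (i) follows from $h_\Gamma(d)<|\Gamma|$. For (ii), let $L=0$ be
an equation of $H$ and use the coefficients $c_pL(p)$. For (iii), observe
that the images of $R_1$ and $R_{d-1}$ in $\C^\Gamma$ are orthogonal with
respect to the nondegenerate bilinear form $\sum c_pu_pv_p$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lemma:plane-or-curve}
Let $\Gamma\subset\P^4$ be a $\CB(3)$ set of at most $12$ points, no four
of them collinear. Then $\Gamma$ lies either in a plane, or in a
one-dimensional set $\{L=Q=Q'=0\}$ with $L\in R_1$ and $Q,Q'\in R_2$.
\end{lemma}
\begin{proof}
Let $H$ be any hyperplane not containing $\Gamma$. Put
$\Delta=\Gamma\setminus H$ and $r=h_\Delta(1)$. By
Lemma~\ref{lemma:CB}(ii) and (i), the set $\Delta$ is $\CB(2)$ and has at
least four points, so it does not lie on a line. Together with
Lemma~\ref{lemma:CB}(iii) this gives
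\begin{equation}\label{eq:residual}
r\ge 3,\qquad |\Delta|\ge 2r.
\end{equation}

Suppose that $\Gamma$ spans $\P^4$, and choose $H$ with $|\Gamma\cap H|$
maximal. Then $|\Gamma\cap H|\ge 4$, so $|\Delta|\le 8$ and $r\le 4$. The
set $\Delta$ together with any $4-r$ points of $\Gamma\cap H$ lies in a
hyperplane. By maximality $|\Gamma\cap H|\ge|\Delta|+4-r$, whence
$$
|\Gamma|\ge 2|\Delta|+4-r\ge 3r+4\ge 13,
$$
a contradiction.

Thus, if $\Gamma$ is not in a plane, it spans a hyperplane $\Pi=\{L=0\}$.
Then $h_\Gamma(1)=4$, and $h_\Gamma(2)\le 8$ by
Lemma~\ref{lemma:CB}(iii). The space of quadratic forms on $\Pi$ has
dimension $10$, so there are quadratic forms $Q,Q'\in I_\Gamma$ with
linearly independent restrictions to $\Pi$. It remains to see that these
restrictions are coprime. Otherwise they equal $MN$ and $MN'$, where
$M,N,N'$ are linear forms, $M$ is nonzero on $\Pi$, and $N,N'$ are
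independent on $\Pi$. The hyperplane $H=\{M=0\}$ does not contain
$\Gamma$, since $\Gamma$ spans $\Pi$. But $\Gamma\setminus H$ lies on the
line $L=N=N'=0$, contrary to~\eqref{eq:residual}.
\end{proof}

We will use one classical fact from commutative algebra.

\begin{theorem}[{Macaulay, see~\cite[Theorem~6.19]{Voisin}}]
\label{theorem:Macaulay}
Let $G_0,\ldots,G_4\in R$ be forms of positive degrees without common
zeros in $\P^4$. Put $A=R/(G_0,\ldots,G_4)$ and
$\sigma=\sum(\deg G_i-1)$. Then $A_k=0$ for $k>\sigma$, the space
$A_\sigma$ is one-dimensional, and the multiplication pairings
$A_k\times A_{\sigma-k}\to A_\sigma$ are perfect. In particular, every
nonzero homogeneous ideal of $A$ contains $A_\sigma$.
\end{theorem}

It has the following consequence, which is a version of the
Cayley--Bacharach theorem (cf.~\cite{EGH}).

\begin{lemma}\label{lemma:generate}
Let $\Gamma$ be a $\CB(3)$ set. Let $G_1,\ldots,G_4\in I_\Gamma$ be forms
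with finitely many common zeros in $\P^4$ and with $\sum\deg G_i=8$. Then
they generate $I_\Gamma$.
\end{lemma}
\begin{proof}
Put $I=I_\Gamma$ and $J=(G_1,\ldots,G_4)$. Choose a linear form $x$ that
vanishes at no common zero of the $G_i$. Theorem~\ref{theorem:Macaulay}
applies to $A=R/(J,x)$ with $\sigma=4$.

Suppose that the image of $I$ in $A$ is nonzero. Then $R/(I,x)$ vanishes
in all degrees $\ge 4$, so multiplication by $x$ maps $(R/I)_k$ onto
$(R/I)_{k+1}$ for $k\ge 3$. Hence $h_\Gamma(k)\le h_\Gamma(3)<|\Gamma|$
for all $k\ge 3$, which is false for large $k$.

So every form $G\in I$ can be written as $G'+xG''$, where $G'\in J$ and
$G''$ is a form of smaller degree. Since $x$ has no zeros on $\Gamma$, we
have $G''\in I$. Induction on the degree gives $G\in J$.
\end{proof}

\section{$\Q$-factoriality}\label{section:factoriality}

From now on $X\subset\P^4$ is a nodal quartic with equation $F=0$. The
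link with the previous section is the following standard consequence of
the formula for the defect of a nodal hypersurface.

\begin{theorem}[{see~\cite{Dimca}, \cite{Cynk}, and
also~\cite[\S2]{Cheltsov}}]\label{theorem:defect}
If $\Sing(X)$ imposes independent conditions on forms of degree $3$, then
$X$ is $\Q$-factorial.
\end{theorem}

Let $\D\subset R_3$ be the span of the partial derivatives of $F$. Its
common zero locus is the finite set $\Sing(X)$. Therefore a general
member of $\D$ cuts any given closed set of positive dimension in a set
of smaller dimension. In particular, for any line some cubic from $\D$
does not vanish identically on it, so \emph{no four nodes of $X$ are
collinear}.

\begin{lemma}\label{lemma:square}
Let $\Gamma\subset\Sing(X)$ be a nonempty set whose ideal is generated by
four forms $G_1,\ldots,G_4$. Then $|\Gamma|=\prod\deg G_i$ and
$F\in I_\Gamma^2$.
\end{lemma}
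\begin{proof}
The scheme defined by the $G_i$ is reduced and zero-dimensional. So the
first assertion is B\'ezout's theorem, and the differentials $dG_i(p)$
are linearly independent for each $p\in\Gamma$. Write $F=\sum B_iG_i$
with homogeneous $B_i$. For $p\in\Gamma$ we have
$$
0=dF(p)=\sum B_i(p)\,dG_i(p).
$$
Thus $B_i(p)=0$ for all $i$ and $p$, that is, $B_i\in I_\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Suppose that $X$ is not $\Q$-factorial. By Theorem~\ref{theorem:defect}
there is a $\CB(3)$ subset $\Gamma\subset\Sing(X)$. It has at most $12$
points, no four of them collinear, so Lemma~\ref{lemma:plane-or-curve}
applies.

Assume first that $\Gamma$ lies in a plane $L=L'=0$. For general
$C,C'\in\D$ the forms $L,L',C,C'$ have finitely many common zeros, and
$1+1+3+3=8$. Lemmas~\ref{lemma:generate} and~\ref{lemma:square} give
$F\in(L,L',C,C')^2$. As $\deg F<6$, we get $F\in(L,L')$. So the plane
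lies on $X$, which is excluded.

Hence $\Gamma$ lies on a curve $L=Q=Q'=0$. For a general $C\in\D$ the
forms $L,Q,Q',C$ have finitely many common zeros, and $1+2+2+3=8$. The
same lemmas give $|\Gamma|=12$, so that $s=12$, and $F\in(L,Q,Q',C)^2$.
As $\deg F=4$, we get
$$
F\equiv aQ^2+bQQ'+cQ'^2 \pmod{L}
$$
with $a,b,c\in\C$. A binary quadratic form splits into linear factors, so
$F\equiv Q_1Q_2\pmod L$ for some $Q_1,Q_2\in R_2$. The form $Q_1$ is not
divisible by $L$, because $X$ is irreducible. Thus $X$ contains the
quadric surface $L=Q_1=0$.

Conversely, let $S=\{L=Q=0\}$ be any quadric surface on $X$. It is
reduced and irreducible since $X$ contains no planes, so $F=QQ'-LC$ for
some $Q'\in R_2$ and $C\in R_3$. The set $T=\{Q'=C=0\}$ lies on $X$, and
all its components have dimension at least $2$. The intersection
$S\cap T$ is nonempty, being given by four equations in $\P^4$. It is
finite, being contained in $\Sing(X)$. If a nonzero multiple of $S$ were
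Cartier, then $S\cap T$ would locally be the zero set of one function on
$T$, and would have positive dimension. Hence $X$ is not $\Q$-factorial.
\end{proof}

\section{Some remarks}\label{section:remarks}

\begin{remark}
If planes on $X$ are allowed, the first case of the proof produces a
plane on $X$ together with $|\Gamma|=9$ nodes in it. So we also recover
the result of~\cite{Cheltsov} quoted in the introduction, which was not
used above.
\end{remark}

\begin{remark}
The type of the singularities matters only in
Theorem~\ref{theorem:defect}, and the bound $12$ is needed only for
$\Gamma$. Thus, if a quartic threefold with any number of isolated
singularities contains neither a plane nor a quadric surface, then every
set of at most $12$ of its singular points imposes independent conditions
on cubics. For $13$ points both counts in
Lemma~\ref{lemma:plane-or-curve} fall short by one, so the argument as it
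stands does not give the theorem of~\cite{Hong}.
\end{remark}

\end{document}
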